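\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[theorem]

\begin{document}
\title{A short proof of the lower bound for maximal orthogonal partial Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donovan, Grannell and Yaz{\i}c{\i} proved that a maximal pair of orthogonal partial Latin squares of order $n$ has at least $n^2/3$ filled cells, with equality exactly when all frequencies are $n/3$. It is shown that this follows from one extremal choice and one summation. For every $k$ and all sufficiently large $n$, the same argument determines the size and structure of the smallest maximal sets of $k$ orthogonal partial Latin squares, confirming two conjectures of those authors.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper gives a simpler proof of the main theorem of Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY1}, including its description of the case of equality.

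We use their definitions. A \emph{partial Latin square} of order $n$ is an $n\times n$ array whose cells are empty or hold one of $n$ symbols, no symbol being repeated in a row or column. Two such arrays with the same filled cells are \emph{orthogonal} if no ordered pair of entries is repeated when they are superimposed. Superimposing $k\ge1$ pairwise orthogonal partial Latin squares of order $n$ gives a $k$-OPLS($n$), which is called a $k$-OLS($n$) if it has no empty cell. A $k$-OPLS($n$) is \emph{maximal}, or a $k$-MOPLS($n$), if there is no way to fill an empty cell so that the result is again a $k$-OPLS($n$). The prefix is omitted when $k=2$.

It is convenient to regard a $k$-OPLS($n$) as a partial transversal design. There are $k+2$ disjoint \emph{groups} of $n$ \emph{points}: the rows, the columns, the first entries, and so on. Each filled cell gives a \emph{block}, consisting of its row, its column and its $k$ entries. The Latin and orthogonality conditions together say that two points lie in at most one block.

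Hor\'ak and Rosa \cite{HR} showed that a $1$-MOPLS($n$) has at least $n^2/2$ filled cells. The proof of the bound $n^2/3$ for $k=2$ in \cite{DGY1} divides the array into regions around an entry of least frequency, establishes a lemma on maximum transversals of empty cells, and combines estimates for three kinds of diagonal cell. The later paper \cite{DGY2} retains that proof and settles $k=3$, but leaves the general problem for $k\ge4$ open.

The inequality itself is also a special case of a bound of Rodemich \cite{Rod} on covering codes, as explained at the end of Section~\ref{sec:main}. Haas, Schlage-Puchta and Quistorff \cite{HSQ} gave a short proof of that bound using transversals of partition matrices; see also \cite{HHS}. Theirs is the closest earlier argument known to us, and the free sets used below correspond to their transversals. As we recall it (we have not rechecked the text of \cite{HSQ}), it builds a transversal by a sequence of minimal choices, divides an unused group according to the stages of this process, and bounds the resulting sum of squares. Our proof needs neither the recursion nor the subdivision. It compares an independent set of greatest weight with the sets obtained by exchanging one point into it. Such comparisons are a standard device in graph theory; what makes the device work here is the choice of weights.

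The bounds are attained by the following construction from \cite{DGY1,DGY2}. Write $n=(k+1)s+r$ with $0\le r\le k$, and put
\[\Phi_k(n)=(k+1-r)s^2+r(s+1)^2=(2s+1)n-(k+1)s(s+1).\]
In particular $\Phi_2(n)=\lceil n^2/3\rceil$. If they exist, take $k+1$ $k$-OLSs on disjoint point sets, $r$ of order $s+1$ and the rest of order $s$, and place them along the diagonal of an empty $n\times n$ array. We call this the \emph{diagonal construction}. It fills $\Phi_k(n)$ cells. The result is maximal, because two of the $k+2$ points of any new block would belong to the same $k$-OLS, and so would already share a block.

We end this section with some terminology. The \emph{frequency} $f(x)$ of a point $x$ is the number of blocks containing it. Two distinct points \emph{meet} if they share a block. A set of points, possibly empty, is \emph{free} if its points lie in different groups and no two of them meet. For a $k$-OPLS($n$) with $F$ filled cells, the following are immediate from the definitions.
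\begin{itemize}
\item The frequencies in each group sum to $F$.
\item A point $x$ meets exactly $f(x)$ points in each group other than its own.
\item The array is maximal if and only if no free set has $k+2$ points.
\end{itemize}

\section{The main result}\label{sec:main}
The following is Theorem 2.1 of \cite{DGY1}.

\begin{theorem}\label{th:main}
Let $F$ be the number of filled cells in an MOPLS($n$). Then $F\ge n^2/3$, and $F=n^2/3$ precisely when all rows, columns, first entries and second entries have frequency $n/3$.
\end{theorem}

\begin{proof}
Give each point $x$ the weight $w(x)=2n/3-f(x)$. Let $S$ be a \emph{heaviest set}, meaning a free set of greatest total weight. The array is maximal, so $|S|\le3$ and $S$ misses some group $X$. For $y\in X$, let $S_y$ be the free set obtained from $S$ by deleting the points that meet $y$ and adding $y$. Since $S_y$ is no heavier than $S$,
\begin{equation}\label{eq:swap}
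w(y)\le\sum_{\substack{x\in S\\ x\text{ meets }y}}w(x).
\end{equation}
Sum this over the $n$ points $y\in X$. Each $x\in S$ meets $f(x)$ of them, so
\begin{equation}\label{eq:sum}
\frac{2n^2}{3}-F\le\sum_{x\in S}f(x)w(x)
=\sum_{x\in S}\left(\frac{n^2}{9}-\Big(f(x)-\frac n3\Big)^2\right)\le\frac{n^2}{3}.
\end{equation}
Hence $F\ge n^2/3$.

If $F=n^2/3$, then (\ref{eq:sum}) and (\ref{eq:swap}) are equalities for every heaviest set $S$. By (\ref{eq:sum}), each heaviest set consists of three points of frequency $n/3$. By (\ref{eq:swap}), each $S_y$ is again heaviest, so every point $y$ of the missed group has frequency $n/3$. But each of the other three groups is also missed by a heaviest set: given $x\in S$, take $S_y$ for any $y\in X$ that meets $x$. So all frequencies are $n/3$. Conversely, if all frequencies are $n/3$, then summing over one group gives $F=n^2/3$.
\end{proof}

\noindent\textbf{Further consequences}

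The proof of the main theorem is now complete. A small change in the weights gives the exact bound for any number of squares.

\begin{theorem}\label{th:k}
If a $k$-MOPLS($n$) has $F$ filled cells, then $F\ge\Phi_k(n)$.
\end{theorem}

\begin{proof}
Let $s=\lfloor n/(k+1)\rfloor$ and use the weights $w(x)=2s+1-f(x)$. Since $f(x)$ is an integer,
\[f(x)w(x)=s(s+1)-(f(x)-s)(f(x)-s-1)\le s(s+1),\]
with equality exactly when $f(x)\in\{s,s+1\}$. A heaviest set $S$ has at most $k+1$ points, so it misses some group. Summing (\ref{eq:swap}) over that group gives
\begin{equation}\label{eq:k}
(2s+1)n-F\le\sum_{x\in S}f(x)w(x)\le(k+1)s(s+1),
\end{equation}
which is the required inequality.
\end{proof}

An OLS($m$) exists if and only if $m\ne2,6$, and for fixed $k$ a $k$-OLS($m$) exists for all sufficiently large $m$ (see \cite{HBK}). The diagonal construction therefore yields the following corollary.

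\begin{cor}\label{cor:min}
For fixed $k$ and all sufficiently large $n$, the smallest $k$-MOPLS($n$) has exactly $\Phi_k(n)$ filled cells. For $k=2$ this holds for all $n\ge21$, and the number is $\lceil n^2/3\rceil$.
\end{cor}

Exchanges also identify the extremal arrays. The next theorem contains the structure theorem of \cite{DGY1}, and its proof treats all residues of $n$ together.

\begin{theorem}\label{th:structure}
Let $n\ge k+1$. Up to permutations of rows, columns and entries, every $k$-MOPLS($n$) with $\Phi_k(n)$ filled cells is given by the diagonal construction.
\end{theorem}

\begin{proof}
Keep the weights of Theorem \ref{th:k}. Now $s\ge1$, and equality holds in (\ref{eq:k}) and (\ref{eq:swap}) for every heaviest set $S$. So $S$ has $k+1$ points, each of frequency $s$ or $s+1$, and each $S_y$ is heaviest. Comparing the sizes and weights of $S$ and $S_y$ gives our first observation.

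\smallskip\noindent
(a) \emph{Each point $y$ of the group missed by a heaviest set $S$ meets exactly one $x\in S$. Moreover $f(y)=f(x)$, and exchanging $x$ for $y$ gives a heaviest set.}

\smallskip
Every point of $S$ has positive frequency, so it can be exchanged out. Thus any chosen group can be made the missed one while keeping all points of $S$ outside that group. Given any point $y$ and a group $X$ not containing it, we may make the group of $y$ the missed one, exchange $y$ in, and then make $X$ the missed one. Together with (a), this proves the following.

\smallskip\noindent
(b) \emph{For each group $X$ and point $y\notin X$, some heaviest set contains $y$ and misses $X$. Hence all frequencies are $s$ or $s+1$, and points that meet have equal frequencies.}

\smallskip
Next we establish a transitivity property.

\smallskip\noindent
(c) \emph{If $x,y,z$ lie in distinct groups $X,Y,Z$, and $x$ meets both $y$ and $z$, then $y$ meets $z$.}

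\smallskip
Take a heaviest set $S$ that contains $y$ and misses $X$. Let $u$ be its point in $Z$, and put $R=S\setminus\{y,u\}$. By (a), $x$ does not meet $u$. Exchanging $y$ for $x$, and then $u$ for a point of $Y$, gives a heaviest set that contains $R\cup\{x\}$ and misses $Z$. Since $z$ meets $x$, (a) shows that $z$ meets no point of $R$.

Suppose that $y$ does not meet $z$. Then $R\cup\{y,z\}$ is a free set of size $k+1$, so by maximality every point of $X$ meets one of its points. By (a) applied to $S$, the $f(u)$ points of $X$ that meet $u$ meet no point of $R\cup\{y\}$. They must therefore all meet $z$. So does $x$, and hence $f(z)>f(u)$. On the other hand $f(u)\ge1$, so $u$ and $z$ meet a common point, and (b) gives $f(z)=f(u)$. This contradiction proves (c).

Now let $B$ be a block, and let $P$ be the set of points that meet some point of $B$, so that $B\subseteq P$. By (c), each $p\in P$ meets every point of $B$ outside its own group. Let $q$ be any point outside the group of $p$, and choose $b\in B$ in a third group. As $p$ meets $b$, (c) gives
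\[q\text{ meets }p\iff q\text{ meets }b\iff q\in P.\]
So $P$ is a component of the graph that joins points which meet, and any two points of $P$ in different groups share a block. By (b) the points of $P$ have a common frequency $d\in\{s,s+1\}$. Thus $P$ has $d$ points in each group, and its blocks form a $k$-OLS($d$).

Every point lies in a block, so every component is of this kind. Finally, let $S$ be a heaviest set and $X$ the group that it misses. By (a), the components through the $k+1$ points of $S$ intersect $X$ in $k+1$ sets that partition $X$. So there are exactly $k+1$ components. Their orders sum to $n$, and hence exactly $r$ of them have order $s+1$.
\end{proof}

\noindent\textbf{Connection with coding theory}

The blocks of a $k$-MOPLS($n$) form an $n$-ary code of length $k+2$. Maximality says that every word agrees with some codeword in at least two positions, that is, the covering radius is at most $k$. Rodemich's bound \cite{Rod} states that any $n$-ary code of length $k+2$ and covering radius at most $k$ has at least $n^2/(k+1)$ codewords.

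We have not used this bound, and the argument above proves it too. Take the points to be the pairs (position, symbol) and the blocks to be the codewords. The only difference is that $x$ now meets \emph{at most} $f(x)$ points of each other group. A heaviest set contains no point of negative weight, since such a point could be deleted. So (\ref{eq:k}) remains valid, and the code has at least $\Phi_k(n)\ge n^2/(k+1)$ codewords.

\section{Concluding Remarks}
It is conjectured in \cite{DGY2} that, for each $k$ and all sufficiently large $n$, the diagonal construction gives a smallest $k$-MOPLS($n$), and that it gives all the smallest ones. Corollary \ref{cor:min} and Theorem \ref{th:structure} confirm both statements. When $k+1$ divides $n$, the first already follows from Rodemich's bound.

The hypothesis $n\ge k+1$ cannot be dropped from Theorem \ref{th:structure}. The blocks $(1,1,1,1)$ and $(1,2,2,2)$ form an MOPLS(2) with $\Phi_2(2)=2$ filled cells and an empty row.

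For $n\ge k+1$, Theorem \ref{th:structure} shows that $\Phi_k(n)$ is attained only when the ingredients of the diagonal construction exist. In particular, for $n\ge3$ there is an MOPLS($n$) with $\lceil n^2/3\rceil$ filled cells except when $4\le n\le8$ or $16\le n\le20$. Our argument does not determine the minimum for those ten orders.

\end{document}
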